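\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Bottleneck Steiner Trees Below Factor Two in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\R^d$ and a number $k$, the bottleneck Steiner tree
problem asks for a tree that spans the points, has at most $k$ additional
vertices, and minimizes the length of its longest edge. We give a
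deterministic algorithm with approximation ratio $\sqrt{10/3}+\eps$, where
$\sqrt{10/3}<1.826$, whose running time is polynomial also in the
dimension. To our knowledge, no ratio below $2$ was known for any
$d\ge3$. We also prove that ratios below $\sqrt{8/3}>1.632$ are NP-hard
for $d\ge3$, improving on $\sqrt2$, and that in high dimension no
algorithm that outputs a $3$-restricted tree, as ours does, can achieve
ratio $1.75$.
\end{abstract}

\section{Introduction}

The \emph{bottleneck Steiner tree} problem is a basic question of
geometric network design \cite{SW,WD}. One has $n$ stations at fixed
locations, called terminals, and may place $k$ relays, called Steiner
points, anywhere in space. The task is to connect the stations using the
smallest possible transmission range. In the plane, the problem can be
solved exactly in $k^{O(k)}n^{O(1)}$ time \cite{BLLSX}, and in $\R^d$ it
has recently been attacked by mixed-integer programming \cite{BFMP}. When
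$k$ is part of the input it is NP-hard.

Wang and Du \cite{WD} showed that subdividing the edges of a minimum
spanning tree gives a $2$-approximation. They proved that this is optimal
in the rectilinear plane unless $\mathrm{P}=\mathrm{NP}$. The factor $2$
is also optimal in finite metric spaces \cite{ACK}. For Euclidean
distances, the lower bound of Wang and Du is only $\sqrt2$, and in the
plane one can indeed beat $2$. Wang and Li \cite{WL} obtained the ratio
$1.866$, which is the bound quoted in recent work \cite{BLLSX}, and a
conference paper of Du, Wang and Xu \cite{DWX} states the ratio
$\sqrt3+\eps$. Both use \emph{$3$-restricted} trees, which are trees that
fall into pieces with at most three terminals each when they are cut at
the terminals \cite{Z}. One can optimize over such trees by matroid parity
\cite{PS}. These results are for the plane, and for $d\ge3$ we know of no
improvement to either $2$ or $\sqrt2$.

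In this paper we show that the factor $2$ can be beaten in every Euclidean
space, by a margin that does not depend on the dimension. The algorithm
follows the $3$-restricted approach of \cite{WL,DWX}, with the
deterministic matroid parity algorithm of Iwata and Kobayashi \cite{IK}.
The new part is a structure theorem: any tree with edges of length at most
$1$ can be replaced by a $3$-restricted tree that has no more Steiner
points and has edges of length at most $\sqrt{10/3}$.

For total length, dimension-free bounds of this kind go back to Graham and
Hwang \cite{GH}. The difficulty here is that every connection is rounded
up to a whole number of edges, while not a single Steiner point may be
added. We summarize a subtree by a probability distribution on its
terminals, and keep track of a potential that depends only on the mean and
the variance. This potential reduces every vertex to at most two children.
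It also absorbs the rounding loss when two subtrees meet, except for four
small configurations that we treat directly.

Next, we raise the hardness bound to $\sqrt{8/3}$ for $d\ge3$. This is
tight for the variant in which Steiner points may not be adjacent, whose
threshold in the plane is $\sqrt2$ \cite{LZM}. Finally, we give an
instance on which every $3$-restricted tree loses a factor larger than
$7/4$. In particular, the planar bound $\sqrt3$ for such trees cannot
extend to all dimensions. In the plane itself our ratio is better than
that of \cite{WL} but not that of \cite{DWX}, so we claim a new best ratio
only for $d\ge3$.

\section*{Paper Organization}

Section~\ref{s:def} defines networks, which represent $3$-restricted
trees, and Section~\ref{s:alg} shows how to compute a cheapest one.
Section~\ref{s:branch} introduces the summaries of subtrees. The structure
theorem and the approximation algorithm are in Section~\ref{s:convert}.
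Section~\ref{s:lower} has the two lower bounds, and Section~\ref{s:concl}
lists what remains open.

\section{Problem definition and notation}\label{s:def}

The input is a set $P$ of $n\ge2$ points in $\R^d$, $d\ge2$, with rational
coordinates, and an integer $k\ge0$. A \emph{Steiner tree} is a tree whose
vertices are points of $\R^d$ and include $P$. Its vertices outside $P$
are its \emph{Steiner points}, and its \emph{bottleneck} is the Euclidean
length of its longest edge. Let $\opt$ be the smallest bottleneck of a
Steiner tree with at most $k$ Steiner points.

\begin{definition}
Fix $L>0$. A \emph{link} is a set of two or three points. Its cost is
\[
 \kappa(a,b)=\ceil{\frac{|a-b|}{L}},\qquad
 \kappa(a,b,c)=\min_{z\in\R^d}\sum_{p\in\{a,b,c\}}\ceil{\frac{|z-p|}{L}},
\]
where we refer to $z$ as the \emph{center}. A \emph{network} on a finite
set $A$ is a family of links in $A$ that forms a connected hypergraph on
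$A$. The minimum total cost of a network on $A$ is $\cost_L(A)$. It is $0$
if $|A|=1$.
\end{definition}

\begin{observation}\label{o:sub}
We have $\kappa(a,b)\le\kappa(a,b,c)$. If $A\cap A'\ne\emptyset$, then
$\cost_L(A\cup A')\le\cost_L(A)+\cost_L(A')$.
\end{observation}

\begin{lemma}\label{l:realize}
A network on $P$ of cost at most $n+k-1$ yields a Steiner tree with at
most $k$ Steiner points and bottleneck at most $L$.
\end{lemma}

\begin{proof}
Draw a link of two points as a segment, and a link of three points as
segments leaving its center. Subdivide these into edges of length at most
$L$. A link with $j$ points and cost $\kappa$ needs $\kappa-(j-1)$ Steiner
points. Since the network is connected, the numbers $j-1$ add up to at
least $n-1$. Take a spanning tree of the resulting graph.
\end{proof}

\section{Computing a cheapest network}\label{s:alg}

\begin{theorem}[\cite{IK}]\label{t:ik}
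Suppose that the columns of a matrix over $\mathrm{GF}(2)$ are partitioned
into weighted pairs. Among the column bases that are unions of pairs, if
there are any, one of minimum weight can be found in deterministic
polynomial time.
\end{theorem}

The next lemma is essentially the reduction of Pr\"omel and Steger
\cite{PS}.

\begin{lemma}\label{l:compute}
Given a rational $L$, one can decide whether $\cost_L(P)\le n+k-1$, and if
so find a cheapest network, in time polynomial in $k$ and the input size.
\end{lemma}

\begin{proof}
Link costs can be capped at $n+k$. To evaluate $\kappa(a,b,c)$, try all
values of the three summands and test whether the three corresponding
balls intersect. It suffices to look for a common point in the affine hull
of $a,b,c$, so each test is an algebraic problem of constant size.

Scan the links of a cheapest network one at a time. Drop a link if it
merges no components, and replace a triple by a pair if it merges only
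two. By Observation~\ref{o:sub} the cost does not increase. Now the links
form a spanning tree of $P$, where a triple $\{a,b,c\}$ is read as the two
edges $ab$ and $ac$. If $n$ is even, add a dummy vertex whose only link is
a pair of cost $0$. The number of two-point links in the tree is then
even.

Form a multigraph with a private pair of edges $ab,ac$ for each triple, of
weight $\kappa(a,b,c)$, and a private pair of edges for each two distinct
two-point links, weighted by the sum of their costs. A lightest spanning
tree that is a union of pairs gives a cheapest network. Apply
Theorem~\ref{t:ik} to the incidence matrix.
\end{proof}

\section{Branches}\label{s:branch}

In this section and the next, $L=\rho=\sqrt{10/3}=1.8257\ldots$, and we
omit the subscript of $\cost$.

\subsection{The cost of a triple}

\begin{lemma}\label{l:triple}
Let $m$ be the midpoint of $ab$, suppose that $y=|a-b|/2>\rho/2$, and let
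$J=\ceil{2y/\rho}$. For a point $q$, let $t=|q-m|$ if $J$ is even, and
$t=\sqrt{|q-m|^2+\rho^2/4}$ if $J$ is odd. Then
\[
 \kappa(a,b,q)\le\ceil{\frac{t+y}{\rho}+\frac J2}
 \qquad\text{and}\qquad
 t^2\le\frac{|q-a|^2+|q-b|^2}{2}.
\]
\end{lemma}

\begin{proof}
Let $\theta=J\rho/2-y\in[0,\rho/2)$ and $i=\lfloor J/2\rfloor$. The point
of the segment $ab$ at distance $i\rho-\theta$ from $a$ is at distance
$(J-i)\rho-\theta$ from $b$. Hence a center within distance $\theta$ of it
pays at most $J$ for $a$ and $b$ together. The same holds for its
reflection in $m$. Both points are at distance $0$ from $m$ if $J$ is
even, and $\rho/2$ if $J$ is odd, so one of them is within distance $t$ of
$q$. Move it toward $q$ by $\theta$, stopping at $q$ if we get there. This
center has cost at most $J+\ceil{(t-\theta)/\rho}$, which is the first
claim. The right side of the second claim equals $|q-m|^2+y^2$.
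\end{proof}

\subsection{Profiles and types}

A \emph{branch} is a triple $B=(A,N,u)$, where $A$ is a nonempty finite
set of points, $N$ is an integer, and $u$ is a point, the \emph{top}. One
should think of a subtree with terminal set $A$ and $N$ edges that hangs
from $u$ by a single edge.

A \emph{profile} of $B$ is a probability distribution on $A$. For a random
point $a$ drawn from it, we write
\[
 m=\E a,\qquad V=\E|a-m|^2,\qquad x=|m-u|,\qquad \Phi=3x^2+2V,
\]
and $r(q)=(\E|q-a|^2)^{1/2}=(|q-m|^2+V)^{1/2}$. The number $\Phi$ is the
\emph{potential}. The profile has \emph{reach} $R$ if
\[
 \cost(A\cup\{q\})\le N+\ceil{\frac{r(q)-R}{\rho}}
 \qquad\text{for all } q\notin A.
\]
The ceiling may be negative. Any number smaller than a reach is also a
reach.

\begin{definition}\label{d:types}
Consider a branch together with a profile.
\begin{enumerate}
\item It is \emph{closed}, with integer \emph{surplus} $g\ge1$, if
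$\cost(A)\le N-g$ and $\Phi\le3g^2$. If $g\le2$, we also require the
profile to be a single point.
\item It is \emph{open} if it has a reach $R>0$ with $\Phi+6\le R^2$.
\item It is an \emph{$(\ell,h)$-fork}, for $\ell\in\{1,2\}$ and an integer
$h\ge1$, if the profile is uniform on two points $a,b$ with
$|a-b|>\rho\ell$, there is a point $o$ with $|a-o|,|b-o|\le\ell$ and
$|o-u|\le h$, and
\[
 \cost(A\cup\{q\})\le N-2\ell-h+\kappa(a,b,q)
 \qquad\text{for all } q\notin A.
\]
\end{enumerate}
A fork is \emph{small} if $(\ell,h)$ is one of $(1,1),(1,2),(1,3),(2,1)$.
A branch is \emph{good} if, with some profile, it is closed, open, or a
small fork. We always fix one such profile and type.
\end{definition}

A closed branch has reach $R=\rho g$, because some point of $A$ is within
distance $r(q)$ of $q$. We call $W$ a \emph{range} if $r(q)^2\le W$ implies
$\cost(A\cup\{q\})\le N$ for $q\notin A$. For closed and open branches we
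use the range $W=R^2$. For small forks we use the values of $R$ and $W$ in
the next lemma. In all cases $\Phi\le W$.

\begin{lemma}\label{l:table}
Forks have the following potentials, reaches and ranges. In particular,
$(1,4)$-forks and $(2,2)$-forks are open.
\[
\begin{array}{c|cccc|cc}
(\ell,h)&(1,1)&(1,2)&(1,3)&(2,1)&(1,4)&(2,2)\\ \hline
\Phi\le&7.62&19.07&36.52&16.57&59.97&30.47\\
R&2.651&4.477&6.302&4.390&8.128&6.215\\
W&8.03&21.04&40.72&22.43&&
\end{array}
\]
\end{lemma}

\begin{proof}
Let $y=|a-b|/2\in(\rho\ell/2,\ell]$ and $\mu=|m-o|$. Then $V=y^2$ and
$\mu^2+y^2\le\ell^2$, so $\mu<\ell/\sqrt6$ and
\[
 \Phi\le3(h+\mu)^2+2(\ell^2-\mu^2)\le3h^2+\sqrt6\,h\ell+\tfrac{13}{6}\ell^2.
\]
In Lemma~\ref{l:triple} we have $J=\ell+1$. Hence
$\cost(A\cup\{q\})\le N+\ceil{(t-R_y)/\rho}$, where
$R_y=\rho\bigl(h+(3\ell-1)/2\bigr)-y$. Since $t\le r(q)$, the value of
$R_y$ at $y=\ell$ is a reach. More precisely, $t^2=r(q)^2-y^2$ if
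$\ell=1$, and $t^2=r(q)^2-y^2+5/6$ if $\ell=2$. So $R_y^2+y^2$,
respectively $R_y^2+y^2-5/6$, is a range. It decreases with $y$, as
$R_y>y$, so we may again put $y=\ell$. The table lists these values,
rounded in the safe direction.
\end{proof}

\subsection{Attaching a fork}

Let $B_1,B_2$ be branches with the same top and disjoint point sets. We
index their parameters accordingly. We say that $B_1$ \emph{attaches} to
$B_2$ if $\cost(A_1\cup\{q\})\le N_1$ for some $q\in A_2$.

\begin{observation}\label{o:fork}
Let $B_1$ be a $(1,h)$-fork, and let $z$ be within distance
$\sigma\le\rho$ of both $a$ and $b$. If some $q\in A_2$ has
$|q-z|\le\rho(h+1)-\sigma$, then $B_1$ attaches to $B_2$. In particular,
this happens if $r_2(z)\le\rho(h+1)-\sigma$.
\end{observation}

Indeed, moving $z$ toward $q$ by up to $\rho-\sigma$ gives a center
showing that $\kappa(a,b,q)\le2+h$.

\begin{lemma}\label{l:crude}
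A $(1,h)$-fork $B_1$ attaches to $B_2$ if $\Phi_2\le2(h+1)^2$.
\end{lemma}

\begin{proof}
We have $r_2(o)^2\le(h+x_2)^2+(\Phi_2-3x_2^2)/2$. The right side increases
with $x_2$ on $[0,2h]$, and
$x_2\le\sqrt{\Phi_2/3}\le\sqrt{2/3}\,(h+1)\le2h$. Therefore
$r_2(o)\le h+\sqrt{2/3}\,(h+1)\le\rho(h+1)-1$. Apply
Observation~\ref{o:fork} with $z=o$ and $\sigma=1$.
\end{proof}

The next lemma is a tradeoff. Tilting a fork pushes its best center away
from the top, but pulls one of its two points toward the top.

\begin{lemma}\label{l:tilt}
For a $(1,h)$-fork with $h\ge2$ and top $u$, there are $\eta\in[0,1/2]$, a
point $p\in\{a,b\}$, and a point $z$ within distance $\rho$ of both $a$
and $b$, such that
\[
 |p-u|\le h+0.58-\eta\qquad\text{and}\qquad|z-u|\le h-1.17+\eta.
\]
\end{lemma}

\begin{proof}
Write $u=o+h'e$, where $|e|=1$ and $0\le h'\le h$. Let
$\alpha=\langle o-a,e\rangle$ and $\beta=\langle o-b,e\rangle$, and assume
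that $\alpha\ge\beta$. With $\mu_0=1/\sqrt6$ we have
$\alpha+\beta\le2|m-o|\le2\mu_0$. Put
$\delta=\max(\alpha-\mu_0,0)\le0.6$ and $\eta=3\delta/4$. Then
$\alpha\le\mu_0+\delta$ and $\beta\le\mu_0-\delta$.

Take $p=b$, and let $s=(h^2+2h\mu_0+1)^{1/2}$. For $h\ge2$ we have
$s\le h+0.58$ and $h/s\ge3/4$. Now
$|b-u|^2\le1+2h'(\mu_0-\delta)+h'^2$, and this convex function of
$h'\in[0,h]$ is largest at $h'=h$. Thus $|b-u|^2\le s^2-2h\delta$, which
gives $|b-u|\le s-h\delta/s\le h+0.58-\eta$.

Let $\tau=1.17-\eta>0$. The squared distances from $o+\tau e$ to $a$ and
to $b$ are at most
\[
 1+2\tau(\mu_0+\delta)+\tau^2\le3.33-0.02\,\delta-0.9\,\delta^2<\rho^2.
\]
By convexity, $z=o+\min(\tau,h')e$ is also within distance $\rho$ of $a$
and $b$, and $|z-u|\le h-\tau$.
\end{proof}

\section{Converting a tree into a network}\label{s:convert}

\subsection{Preliminaries}

Let $B_i=(A_i,N_i,w)$ be good branches with a common top and disjoint
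point sets, and let $|u-w|\le1$. Their \emph{join} is the branch
\[
 B=(A,N,u)=\Bigl(\,\bigcup\nolimits_iA_i,\ 1+\sum\nolimits_iN_i,\ u\Bigr).
\]
Our goal is to show that the join is good. Two of the branches are
\emph{separated} if neither attaches to the other. Let
\[
 D_{ij}^2=|m_i-m_j|^2+V_i+V_j.
\]
This is the expected squared distance between independent samples of the
two profiles. It is also the expectation of $r_i(q)^2$ when $q$ is drawn
from the profile of $B_j$. Hence some $q\in A_j$ has $r_i(q)\le D_{ij}$,
and so
\begin{equation}\label{e:sep}
 D_{ij}^2>\max(W_i,W_j)\qquad\text{if $B_i$ and $B_j$ are separated.}
\end{equation}

\begin{lemma}\label{l:three}
No three good branches with a common top are pairwise separated.
\end{lemma}

\begin{proof}
We have $\sum_{i<j}|m_i-m_j|^2=3\sum_ix_i^2-|\sum_i(m_i-w)|^2$. Therefore
\[
 \sum_{i<j}D_{ij}^2\le\sum_i\Phi_i\le\sum_iW_i=\sum_{i<j}\frac{W_i+W_j}{2},
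\]
so some pair violates \eqref{e:sep}.
\end{proof}

\begin{lemma}\label{l:one}
The join of a single good branch is good.
\end{lemma}

\begin{proof}
Keep the profile. As $x$ grows by at most $1$, both $\sqrt\Phi$ and
$\sqrt{\Phi+6}$ grow by at most $\sqrt3<\rho$. So a closed branch stays
closed, with surplus $g+1$, and an open branch stays open, with reach
$R+\rho$. A small $(\ell,h)$-fork becomes an $(\ell,h+1)$-fork, which is
small or, by Lemma~\ref{l:table}, open.
\end{proof}

\subsection{Joining two branches}

Throughout this subsection, $B_1$ and $B_2$ are good and separated. Write
$D=D_{12}$ and $M=|m_1-m_2|$. The profile of the join $B$ is the average
of the two profiles. Let $j_i=\ceil{(D-R_i)/\rho}$. By \eqref{e:sep} we
have $D>R_i$, so $j_i\ge1$.

\begin{lemma}\label{l:basic}
The following hold.
\begin{enumerate}
\item $D^2\le\frac23(\Phi_1+\Phi_2)$ and $M^2\ge4D^2-2(\Phi_1+\Phi_2)$.
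\item $D^2/2\le\Phi\le\Phi_1+\Phi_2+6-D^2$.
\item The join has reach $(R_1+R_2)/2+\rho\bigl(1-(j_1+j_2)/2\bigr)$, and
this exceeds $R_1+R_2-D$.
\item If $B_2$ is closed with surplus $g$, then $2g^2<\Phi_1$ and
$\cost(A)\le N-(g+1-j_1)$.
\item If $B_2$ is open, then $D^2<2\Phi_1-12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=|m-w|$. The parallelogram law gives
\[
 \Phi_1+\Phi_2=6\lambda^2+\tfrac32M^2+2(V_1+V_2),
\]
which implies (A). The variance of the join is $V=(V_1+V_2)/2+M^2/4$, so
$\Phi\ge2V\ge D^2/2$. As $x\le\lambda+1$,
\[
 \Phi+D^2\le3(\lambda+1)^2+\tfrac32M^2+2(V_1+V_2)
 =\Phi_1+\Phi_2+6-3(\lambda-1)^2 .
\]
This proves (B).

Some $p\in A_2$ has $r_1(p)\le D$, and so $\cost(A_1\cup\{p\})\le N_1+j_1$.
By Observation~\ref{o:sub}, this gives the cost bound in (D). It also
gives
\[
 \cost(A\cup\{q\})\le N-1+j_1+\ceil{(r_2(q)-R_2)/\rho},
\]
and the same holds with the indices exchanged. The smaller of two ceilings
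is at most the ceiling of the average of their arguments, and
$r_1(q)+r_2(q)\le2r(q)$. This proves (C).

Finally, combine (A) with $W_2<D^2$. If $B_2$ is closed we get
$\frac{10}3g^2<\frac23\Phi_1+2g^2$, which completes (D). If $B_2$ is open
we get $D^2<\frac23(\Phi_1+D^2-6)$, which is (E).
\end{proof}

\begin{lemma}\label{l:regular}
If each of $B_1,B_2$ is closed or open, then their join is good.
\end{lemma}

\begin{proof}
Let $R_0=R_1+R_2-D$. It is positive, since $D^2\le\frac23(R_1^2+R_2^2)$.
Also
\begin{equation}\label{e:R0}
 R_0^2=R_1^2+R_2^2-D^2+2(D-R_1)(D-R_2)\ge R_1^2+R_2^2-D^2.
\end{equation}
Letters below refer to the parts of Lemma~\ref{l:basic}.

\emph{Both are open.} By (C), the join has reach $R_0$. By (B) and
\eqref{e:R0}, $\Phi+6\le R_1^2+R_2^2-D^2\le R_0^2$. So the join is open.

\emph{$B_1$ is open, and $B_2$ is closed with surplus $g$.} Let
$g'=g+1-j_1$. Then $\cost(A)\le N-g'$ by (D), and $\rho g'>R_0>0$. Since
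$R_1^2-D^2<0$ and $3<\rho^2$, (B) and \eqref{e:R0} give
\[
 \Phi\le3g^2+R_1^2-D^2\le\frac{3}{\rho^2}\bigl(R_2^2+R_1^2-D^2\bigr)\le3g'^2.
\]
By (E) with the indices exchanged, $\frac{10}{3}g^2<D^2<6g^2-12$. Hence
$g\ge3$ and $D^2>30$. So $\Phi>15$ by (B), and $g'\ge3$. The join is
closed with surplus $g'$.

\emph{Both are closed, with surpluses $g_1\le g_2$.} Since $B_2$ does not
attach to $B_1$, all $a\in A_1$ and $b\in A_2$ satisfy $|a-b|>\rho g_2$.
For each such pair,
\begin{equation}\label{e:cc}
 \cost(A\cup\{q\})\le N-1-g_1-g_2+\kappa(a,b,q).
\end{equation}
By (D), $2g_2^2<3g_1^2$. If $g_1\le2$, this forces $g_1=g_2$. The two
profiles are then single points within distance $g_1$ of $w$, and
\eqref{e:cc} shows that the join is a $(g_1,1)$-fork with $o=w$.

Otherwise $S=g_1^2+g_2^2\ge18$. Draw $a$ and $b$ independently from the
two profiles, and apply Lemma~\ref{l:triple}. As $J/2<y/\rho+1/2$, it
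gives $\kappa(a,b,q)\le\ceil{(t+|a-b|)/\rho+1/2}$. We have $\E t\le r(q)$
and $\E|a-b|\le D$, so for each $q$ some pair has $t+|a-b|\le r(q)+D$. By
\eqref{e:cc}, the join has reach $R=R_0+\rho/2$. By \eqref{e:R0},
$R_0^2\ge\frac{10}3S-D^2$. This is at least $\frac43S\ge24$ by (A), and at
least $3S+6-D^2\ge\Phi$ by (B). Thus $R^2\ge R_0^2+\rho R_0\ge\Phi+6$, and
the join is open.
\end{proof}

It remains to consider pairs that contain a small fork.

\begin{lemma}\label{l:ff}
Two small forks are never separated.
\end{lemma}

\begin{proof}
The bounds of Lemma~\ref{l:crude} for $h=1,2,3$ are $8$, $18$ and $32$.
Comparing them with Lemma~\ref{l:table} leaves two cases.

In the first, $B_1$ is a $(2,1)$-fork, and $B_2$ is a $(1,1)$-fork or a
$(2,1)$-fork. Then $D^2\le\frac43\cdot16.57<22.43=W_1$, contrary to
\eqref{e:sep}.

In the second, both are $(1,h)$-forks with the same $h\in\{2,3\}$. Apply
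Lemma~\ref{l:tilt} to both, and assume that $\eta_1\le\eta_2$. Then
$|z_1-p_2|\le2h-0.59\le\rho h$, so $B_1$ attaches to $B_2$ by
Observation~\ref{o:fork}.
\end{proof}

\begin{lemma}\label{l:fc}
If $B_1$ is a small fork and $B_2$ is closed, then their join is closed.
\end{lemma}

\begin{proof}
Let $g$ be the surplus of $B_2$. By Lemma~\ref{l:basic}(D),
$2g^2<\Phi_1$. If $B_1$ were a $(2,1)$-fork, we would have $g\le2$ and
$D^2\le\frac23(16.57+12)<W_1$. So $B_1$ is a $(1,h)$-fork with $h\le3$. As
$3h^2\le2(h+1)^2$, Lemma~\ref{l:crude} implies that $g>h$. Together with
$2g^2<\Phi_1$, this leaves $(h,g)=(2,3)$ and $(h,g)=(3,4)$.

Lemma~\ref{l:basic}(A) gives $D<5.55$ and $D<7.51$, respectively. In both
cases $D<R_1+\rho$, so $j_1=1$ and $\cost(A)\le N-g$. Since $D^2>\Phi_2$,
Lemma~\ref{l:basic}(B) gives $\Phi\le\Phi_1+6\le3g^2$.
\end{proof}

\begin{lemma}\label{l:fo}
If $B_1$ is a small fork and $B_2$ is open, then their join is open.
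\end{lemma}

\begin{proof}
By \eqref{e:sep} and Lemma~\ref{l:basic}(E), $W_1<D^2<2\Phi_1-12$. This
rules out $(1,1)$-forks and $(2,1)$-forks.

Suppose that $B_1$ is a $(1,2)$-fork. Take $\eta,p,z$ from
Lemma~\ref{l:tilt}, and let $s=2.58-\eta$ and $\zeta=0.83+\eta$. Since
$B_2$ does not attach to $B_1$,
\[
 \Phi_2+6<r_2(p)^2\le(s+x_2)^2+V_2\le2s^2+\tfrac23\Phi_2,
\]
so $\Phi_2<6s^2-18$. Then
\[
 r_2(z)^2\le(\zeta+x_2)^2+V_2\le3\zeta^2+\tfrac12\Phi_2
 <3(\zeta^2+s^2)-9\le3(0.83^2+2.58^2)-9<4\rho^2.
\]
By Observation~\ref{o:fork}, $B_1$ attaches to $B_2$, a contradiction.

So $B_1$ is a $(1,3)$-fork, with $R_1=6.302$, $\Phi_1\le36.52$ and
$40.72<D^2<61.04$. In particular $D<7.82$. Lemma~\ref{l:basic}(A) and
$\Phi_2\le R_2^2-6$ give $R_2^2\ge\frac32D^2-30.52>\frac34D^2$. It follows
that $R_2>5.52$ and $j_1=j_2=1$. By Lemma~\ref{l:basic}(C), the join has
reach $R=(R_1+R_2)/2$. Let $Z=D^2-R_2^2>0$. By Lemma~\ref{l:basic}(B),
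$\Phi\le36.52-Z$, so it suffices to show that
\begin{equation}\label{e:goal}
 R^2+Z\ge42.52.
\end{equation}

Let $y=|a-b|/2\le1$. Split $m_2-m_1$ into a component parallel to $ab$, of
length $M'$, and a component $M''e$, where $M''\ge0$ and $e$ is a unit
vector orthogonal to $ab$. The point $p\in\{a,b\}$ nearer to $m_2$ has
$r_2(p)^2=D^2-2yM'$. Since $B_2$ does not attach to $B_1$, we get
$Z>2yM'$. The point $z=m_1+ye$ is at distance $\sqrt2y<\rho$ from $a$ and
$b$, and $r_2(z)^2=D^2-2yM''$. Since $B_1$ does not attach to $B_2$,
Observation~\ref{o:fork} gives $D^2>(4\rho-\sqrt2y)^2+2yM''$. Let
$X=D^2+Z$. Adding the two inequalities, and using $M'+M''\ge M$, we obtain
\[
 X>(4\rho-\sqrt2y)^2+2yM\ge(4\rho-\sqrt2)^2+2M>34.67+2M.
\]
The middle step holds because the expression decreases with $y\in[0,1]$
when $M\le D<7.82$. On the other hand, Lemma~\ref{l:basic}(A) gives
$M^2\ge2X-61.04>4M+8.3$. Hence $M>5.5$ and $X>45.67$.

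If $R_2>7$, then $R^2>44$ and \eqref{e:goal} holds. Otherwise
$|R_1-R_2|<0.79$, and since $Z=(X-R_2^2)/2$,
\[
 R^2+Z=\frac{R_1^2+X}{2}-\frac{(R_1-R_2)^2}{4}>42.69-0.16>42.52.\qedhere
\]
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{l:join}
The join of any positive number of good branches is good.
\end{lemma}

\begin{proof}
As long as one of the remaining branches attaches to another remaining
one, remove it. By Lemma~\ref{l:three}, we end with a single branch or
with two separated branches. Their join $(A',N',u)$ is good, by
Lemma~\ref{l:one} and Lemmas~\ref{l:regular}--\ref{l:fo}.

Put the removed branches back in reverse order. By Observation~\ref{o:sub},
putting back $B_i$ adds at most $N_i$ to the cost. So the full join
$(A,N,u)$ satisfies
\[
 \cost(A\cup Q)-N\le\cost(A'\cup Q)-N'
\]
for every finite set $Q$. With the profile of $(A',N',u)$, it therefore
meets the same conditions of Definition~\ref{d:types}.
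\end{proof}

\begin{theorem}\label{t:structure}
Let $T$ be a tree in $\R^d$ with $N$ edges, each of length at most $1$,
whose vertex set contains $P$. Then $\cost_\rho(P)\le N$, where
$\rho=\sqrt{10/3}$.
\end{theorem}

\begin{proof}
Repeatedly delete leaves that are not terminals, and cut $T$ at the
terminals that are not leaves. By Observation~\ref{o:sub}, we may treat
the pieces separately. So assume that $P$ is the set of leaves, and root
$T$ at a leaf $p_0$.

For an edge from a vertex $u$ to its child $w$, consider the branch with
top $u$ that consists of the terminals in the subtree of $w$, and whose
number is one more than the number of edges in that subtree. If $w$ is a
leaf, this branch is closed with surplus $1$. Otherwise it is the join of
the branches with top $w$. By Lemma~\ref{l:join} and induction, all these
branches are good.

The last one is $(P\setminus\{p_0\},N,p_0)$. It satisfies
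$r(p_0)^2=x^2+V\le\Phi\le W$, and so $\cost(P)\le N$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{t:main}
Given $n$ points in $\R^d$, an integer $k$, and $\eps\in(0,1)$, one can
compute a Steiner tree with at most $k$ Steiner points and bottleneck at
most $(\sqrt{10/3}+\eps)\,\opt$. The algorithm is deterministic, and its
running time is polynomial in $n$, $d$, $k$, $1/\eps$ and the bit length
of the coordinates.
\end{theorem}

\begin{proof}
Let $\Delta$ be the length of a longest edge of a minimum spanning tree of
$P$. Deleting this edge splits $P$ into two parts at distance $\Delta$. An
optimal tree has a path between the parts whose inner vertices are all
Steiner points. Hence $\Delta/(k+1)\le\opt\le\Delta$.

Run Lemma~\ref{l:compute} for all $L$ in a rational geometric progression,
of ratio $1+\eps/4$, that spans $[\Delta/(k+1),2\Delta]$. An optimal tree
has at most $n+k-1$ edges. By Theorem~\ref{t:structure} and scaling, every
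$L\ge\rho\cdot\opt$ succeeds. The smallest successful value is thus at
most $(\rho+\eps/2)\opt$, and Lemma~\ref{l:realize} turns its network into
a tree. Rounding the Steiner points to rational points, with polynomially
many bits, lengthens each edge by at most $(\eps/2)\opt$.
\end{proof}

\section{Lower bounds}\label{s:lower}

\subsection{Hardness in three dimensions}

The planar bound $\sqrt2$ of \cite{WD} is the side of a square inscribed
in the unit circle. In $\R^3$ one can use a regular tetrahedron instead.

\begin{theorem}\label{t:hard}
For every $d\ge3$, it is NP-hard to approximate $\opt$ within any factor
smaller than $\sqrt{8/3}$, even if $k\le n$.
\end{theorem}

\begin{proof}
We reduce from exact cover by $3$-sets \cite{GJ}: given three-element
subsets $S_1,\dots,S_s$ of $\{1,\dots,3k\}$, decide whether $k$ of them
cover all the elements. Let $\Lambda=4(k+1)$. We work in the first three
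coordinates.

For $j=0,\dots,3k$, \emph{spine} $j$ is the segment from
$(0,(j+1)\Lambda,\Lambda)$ to $(5(s+1)\Lambda,(j+1)\Lambda,\Lambda)$. For
each $i$, let $o_i=(5i\Lambda,0,0)$, and assign the four members of
$S_i\cup\{0\}$ to the four points
\[
 o_i+(1,1,1),\quad o_i+(1,-1,-1),\quad o_i+(-1,1,-1),\quad o_i+(-1,-1,1).
\]
Join the point assigned to $j$ to spine $j$ by a \emph{connector} of three
axis-parallel segments. The first segment changes the first coordinate
until it differs from that of $o_i$ by $\Lambda$, $2\Lambda$, $-\Lambda$,
$-2\Lambda$, respectively. The second changes the second coordinate to
$(j+1)\Lambda$, and the third changes the third coordinate to $\Lambda$.
\emph{Class} $j$ consists of the integer points on spine $j$ and on its
connectors, and $P$ is the union of the classes.

Each class is connected by edges of length $1$. Two connectors of the same
set are at distance $\sqrt8$. Connectors of different sets are at distance
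at least $\Lambda$. A spine is at distance at least $\Lambda-1$ from every
other class.

If $k$ sets cover the elements, then placing Steiner points at their
points $o_i$ shows that $\opt\le\sqrt3$. Conversely, consider a tree with
at most $k$ Steiner points and bottleneck less than $\sqrt8$. No edge
joins two classes. The Steiner points induce at most $k$ connected
components. The terminals adjacent to one component are within distance
$(k+1)\sqrt8<\Lambda-1$ of each other. If they belong to more than one
class, then they all lie on connectors of a single set $S_i$. Every class
is adjacent to a component of this kind, so at most $k$ sets cover the
elements.
\end{proof}

\begin{corollary}
Suppose that edges between Steiner points are forbidden, and $d\ge3$. Then
the ratio $\sqrt{8/3}+\eps$ can be achieved in polynomial time, and every
ratio below $\sqrt{8/3}$ is NP-hard.
\end{corollary}

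\begin{proof}
The tree built from a cover in Theorem~\ref{t:hard} has no such edges, so
the hardness carries over. For the algorithm, scale the optimum to $1$.
The six squared distances among four points of a unit ball add up to at
most $16$. So if a Steiner point has four or more neighbors, two of them
are within distance $\sqrt{8/3}$. Join these two, and disconnect one of
them from the Steiner point. Repeating this leaves only Steiner points of
degree at most three. Now proceed as in Theorem~\ref{t:main}, allowing
only pairs of cost at most $2$, and triples that lie in a ball of radius
$L$, drawn as stars of cost $3$.
\end{proof}

\subsection{The limit of $3$-restricted trees}

\begin{theorem}\label{t:limit}
There is an instance in $\R^{53}$, with $n=54$, $k=61$ and $\opt\le1$, on
which every $3$-restricted tree with at most $k$ Steiner points has
bottleneck larger than $7/4$.
\end{theorem}

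\begin{proof}
Take six unit vectors $v$ that form a regular simplex in $\R^5$. For each
$v$, take three unit vectors $e$ at mutual angles of $120^\circ$ in a new
orthogonal plane. For each of the $18$ pairs $(v,e)$, take two new
orthonormal directions $f$ and $f'$, and let
\begin{align*}
 u&=v+e, & a^\pm&=u+0.515e+1.389f\pm0.876f',\\
 w&=u+0.347e+0.937f, & c&=u+0.22e-1.987f.
\end{align*}
The terminals are the points $a^+$, $a^-$ and $c$. Join the origin to each
$v$, $v$ to $u$, $u$ to $w$, and $w$ to $a^\pm$, and join $u$ to $c$
through their midpoint. This tree has $61$ Steiner points and $114$ edges,
all of length at most $1$.

Split the terminals into $36$ groups of the forms $\{a^+,a^-\}$ and
$\{c\}$. We have $|a^+-a^-|>7/4$. Terminals $p,q$ of different groups have
$|p-q|^2>12.25=(7/2)^2$. Indeed, if they have the same $u$, then
$|p-q|^2>12.251$. If they have only $v$ in common, then
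$|p-q|^2=|p-v|^2+|q-v|^2+h_ph_q$, where $h_p$ is the coefficient of $e$ in
$p-v$. The pair $(|p-v|^2,h_p)$ is $(4.9919\ldots,1.515)$ or
$(5.4365\ldots,1.22)$, so $|p-q|^2>12.27$. If their vectors $v$ differ,
then $|p-q|^2>2.4+2\cdot4.99$.

Let $L=7/4$. A link with $j$ points from $j'$ groups costs at least
$2,3,4,5$ for $(j,j')=(2,1),(2,2),(3,2),(3,3)$, respectively. For triples,
this is because any two of the three summands add up to at least the cost
of the corresponding pair. In each case the cost is at least
$\frac32(j-1)+(j'-1)$. A network connects the $54$ terminals and the $36$
groups, so $\cost_L(P)\ge\frac32\cdot53+35>114$. However, a $3$-restricted
tree with bottleneck at most $L$ and at most $61$ Steiner points would
give a network of cost at most $114$.
\end{proof}

\section{Conclusions}\label{s:concl}

We showed that Euclidean bottleneck Steiner trees can be approximated
within a factor below $2$, uniformly in the dimension. Unless
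$\mathrm{P}=\mathrm{NP}$, the approximation threshold for every $d\ge3$
lies between $\sqrt{8/3}$ and $\sqrt{10/3}$. Its exact value remains open,
as it does in the plane. By Theorem~\ref{t:limit}, a sharper analysis of
$3$-restricted trees can gain less than $0.08$ in high dimension, so
matching the lower bound there would require pieces with more terminals.

\begin{thebibliography}{99}
\bibitem{ACK} A.~K. Abu-Affash, P.~Carmi, and M.~J. Katz. Bottleneck
Steiner tree with bounded number of Steiner vertices. In \emph{Proc.
CCCG}, pages 39--42, 2011.
\bibitem{BLLSX} S.~Bandyapadhyay, W.~Lochet, D.~Lokshtanov, S.~Saurabh,
and J.~Xue. Euclidean bottleneck Steiner tree is fixed-parameter
tractable. In \emph{Proc. SODA}, 2024. arXiv:2312.01589.
\bibitem{BFMP} G.~P. Braun, M.~Fampa, N.~Maculan, and R.~V. Pinto.
Mixed-integer second-order cone formulations for the Euclidean bottleneck
Steiner tree problem in $\R^d$. arXiv:2611.05733, 2026.
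\bibitem{DWX} D.-Z. Du, L.~Wang, and B.~Xu. The Euclidean bottleneck
Steiner tree and Steiner tree with minimum number of Steiner points. In
\emph{Proc. COCOON}, 2001.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and
Intractability}. Freeman, 1979.
\bibitem{GH} R.~L. Graham and F.~K. Hwang. A remark on Steiner minimal
trees. \emph{Bull. Inst. Math. Acad. Sinica}, 4:177--182, 1976.
\bibitem{IK} S.~Iwata and Y.~Kobayashi. A weighted linear matroid parity
algorithm. In \emph{Proc. STOC}, pages 264--276, 2017. Full version:
arXiv:1905.13371.
\bibitem{LZM} Z.-M. Li, D.-M. Zhu, and S.-H. Ma. Approximation algorithm
for bottleneck Steiner tree problem in the Euclidean plane. \emph{J.
Comput. Sci. Technol.}, 19:791--794, 2004.
\bibitem{PS} H.~J. Pr\"omel and A.~Steger. A new approximation algorithm
for the Steiner tree problem with performance ratio $5/3$. \emph{J.
Algorithms}, 36:89--101, 2000.
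\bibitem{SW} M.~Sarrafzadeh and C.~K. Wong. Bottleneck Steiner trees in
the plane. \emph{IEEE Trans. Comput.}, 41:370--374, 1992.
\bibitem{WD} L.~Wang and D.-Z. Du. Approximations for a bottleneck Steiner
tree problem. \emph{Algorithmica}, 32:554--561, 2002.
\bibitem{WL} L.~Wang and Z.~Li. An approximation algorithm for a
bottleneck $k$-Steiner tree problem in the Euclidean plane. \emph{Inform.
Process. Lett.}, 81:151--156, 2002.
\bibitem{Z} A.~Z. Zelikovsky. An $11/6$-approximation algorithm for the
network Steiner problem. \emph{Algorithmica}, 9:463--470, 1993.
\end{thebibliography}

\end{document}
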